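\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Bethe Ansatz bases for complex Robin parameters]
{Bethe Ansatz bases for the Laplacian on a \\ Weyl alcove with complex Robin parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine for which complex Robin parameters the Bethe Ansatz eigenfunctions of the Laplacian on a Weyl alcove form a Riesz basis of $L^2$, or a Schauder basis of $L^p$ ($1<p<\infty$). This happens precisely when no parabolic subsystem has a self-orthogonal eigenfunction. The condition holds for all real and almost all complex parameters, but it can fail when the real parts are positive. For every choice of the parameters, the generalized eigenfunctions form such a basis once they are grouped in blocks of bounded size.
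\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The delta Bose gas of Lieb and Liniger \cite{LL} is the type $A$ member of a family of solvable spectral problems attached to root systems \cite{Ga,Gu,EOS}. In each of them one diagonalizes the Laplacian on a Weyl alcove, under Robin boundary conditions, by finite sums of plane waves. For the hyperoctahedral group the alcove is $\frac12>x_1>\cdots>x_n>0$, and the conditions read
\begin{equation}\label{hyper}
(\partial_{x_j}-\partial_{x_{j+1}}-g)\psi=0,\qquad (\partial_{x_1}+g_+)\psi=0,\qquad (\partial_{x_n}-g_-)\psi=0
\end{equation}
at $x_j=x_{j+1}$, $x_1=\frac12$ and $x_n=0$, respectively. Van Diejen and Emsiz proved that for $g,g_+,g_->0$ the Bethe Ansatz yields an orthogonal basis of eigenfunctions \cite[Thm.~2.1]{DE1}.

For positive parameters the theory is by now complete. The spectrum is found by the convexity argument of Yang and Yang \cite{YY,EOS}. Dorlas proved orthogonality and completeness in type $A$ \cite{Do}, and Emsiz proved completeness for all root systems \cite{E}. Very recently, orthogonality and Gaudin's norm formula were obtained for all reduced root systems \cite{DE2} and for the three-parameter problem \eqref{hyper} \cite{D}.

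Complex parameters describe absorbing walls and inelastic collisions. The Laplacian is then no longer self-adjoint, and neither convexity nor monotonicity in the coupling is available. D\"urr et al.\ \cite{Du} applied the Bethe Ansatz to the Bose gas with complex coupling and left its completeness open. Already for two particles there are complex couplings at which eigenfunctions coalesce \cite{TYC}. On a general Lipschitz domain, B\"ogli, Kennedy and Lang \cite{BKL} showed that the root functions of the complex Robin Laplacian form a basis for Abel summation. They obtained a Riesz basis on intervals and rectangular boxes, and asked what happens on other domains.

The aim of this paper is to remove all restrictions on the parameters from the basis theorem of \cite{DE1}, for every root system, and to extend it from $L^2$ to $L^p$. Orthogonality becomes biorthogonality, and an expansion theorem with blocks of bounded size holds for all complex couplings. We then decide exactly when the eigenfunctions themselves form a basis. It is not enough to look at coalescences in the given system, because a group of particles can be sent to high momentum, and its coalescences then reappear asymptotically. One might hope that positive real parts exclude this phenomenon. We show that they do not. The statements in $L^p$ appear to be new even for positive parameters.

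Our main tool is a functional calculus given by contour integrals summed over the affine Weyl group. It is modelled on Gutkin's method of images \cite{Gu} and on the propagator of Tracy and Widom for the gas on the line \cite{TW}, with contours shifted as in \cite{HO,PS}. Related series arise from the Poisson summation in \cite{D,DE2}. Deducing Riesz bases from bounded interpolation is a classical device \cite{N}. The passage to $L^p$ adapts the idea that small spectra are stable under interpolation of operators, cf.\ \cite{R1}.

Section \ref{sec2} states the results. The calculus is constructed in Section \ref{sec3}. It is used to identify the generalized eigenfunctions in Section \ref{sec4}, and to bound spectral projections in Section \ref{sec5}. Section \ref{sec6} describes the spectrum at high momenta by means of a trace formula. The basis theorems follow in Section \ref{sec7}, and Section \ref{sec8} treats the exceptional couplings.

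\section{Main result}\label{sec2}
Let $R$ be a reduced crystallographic root system, possibly reducible, that spans a Euclidean space $V$ of dimension $n$. We write $R_+$ for the positive roots, $\alpha_1,\dots,\alpha_n$ for the simple roots, $W$ for the Weyl group and $V_+$ for the open dominant chamber. Further, $Q^\vee$ is the coroot lattice, $P$ the weight lattice, and $\Lambda=P\cap\overline{V}_+$. The inner product is extended bilinearly to $V_{\mathbb C}$, we put $\xi^2=\ip{\xi}{\xi}$, and $|\xi|$ is the Hermitian norm.

The hyperplanes $\ip{x}{\alpha}=l$ ($\alpha\in R$, $l\in\mathbb Z$) are called \emph{mirrors}. The reflections in them generate the group $\widehat W=W\ltimes Q^\vee$, with fundamental alcove
\[
A=\{x\in V\mid 0<\ip{x}{\alpha}<1\ \text{for all}\ \alpha\in R_+\}.
\]
A \emph{coupling} is a $\widehat W$-invariant complex function $H\mapsto g_H$ on the mirrors. We consider $-\Delta$ on $A$ with the boundary conditions
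\begin{equation}\label{robin}
\ip{\nabla f}{\nu_H}=g_Hf\quad\text{at each wall $H$ of $A$},
\end{equation}
where $\nu_H$ is the coroot normal to $H$ that points into $A$. For $R=C_n$, with roots $\pm e_j\pm e_k$ and $\pm2e_j$, this is problem \eqref{hyper} with arbitrary $g,g_+,g_-\in\mathbb C$.

With $g_\alpha=g_{\alpha^\perp}$, the Bethe Ansatz wave function is
\begin{equation}\label{psi}
\psi_\xi(x)=\frac1{|W|}\sum_{w\in W}c(w\xi)e^{i\ip{w\xi}{x}},\qquad
c(\xi)=\prod_{\alpha\in R_+}\frac{\ip{\xi}{\alpha^\vee}-ig_\alpha}{\ip{\xi}{\alpha^\vee}}.
\end{equation}
Its product with $\prod_{\alpha\in R_+}\ip{\xi}{\alpha^\vee}$ is entire and alternating in $\xi$. Hence $\psi_\xi(x)$ is entire in $(\xi,x,g)$, and a comparison of degrees gives $\psi_\xi(0)=1$. Pairing the terms related by a simple reflection shows that \eqref{robin} holds at the walls through the origin. The \emph{Bethe spectrum} is the $W$-invariant set
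\[
\Sigma=\Sigma(g)=\{\xi\in V_{\mathbb C}\mid \psi_\xi\ \text{satisfies \eqref{robin} at all walls}\}.
\]
The remaining walls $H$ have the form $\ip{x}{\varphi}=1$, with $\varphi$ the highest root of a component of $R$. If $\xi$ is regular, the same pairing turns the condition at $H$ into the Bethe Ansatz equations
\begin{equation}\label{BAE}
\bigl(\ip{\zeta}{\varphi^\vee}-ig_H\bigr)c(\zeta)e^{i\ip{\zeta}{\varphi^\vee}}=\bigl(\ip{\zeta}{\varphi^\vee}+ig_H\bigr)c(s_\varphi\zeta)\qquad(\zeta\in W\xi).
\end{equation}

Let $D=-i\nabla$ and $\mathcal I=\mathbb C[V]^W$. Let $\mathcal D$ consist of the $f\in C^\infty(\overline A)$ such that $b(D)f$ satisfies \eqref{robin} for all $b\in\mathcal I$. The \emph{generalized Bethe eigenfunctions} at $\xi$ form the space
\[
E_\xi=\mathcal D\cap\operatorname{span}\{\partial_\xi^\beta\psi_\xi\mid\beta\in\mathbb N^n\},\qquad\mathbb N=\{0,1,2,\dots\}.
\]
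We put
\[
m(\xi)=\dim E_\xi,\qquad N(\xi)=\int_A\psi_\xi\psi_{-\xi}\,dx.
\]
These objects depend only on the orbit $W\xi$.

To group the spectrum, fix linearly independent $\gamma_1,\dots,\gamma_n\in Q^\vee\cap\overline V_+$ and let $h_j(\xi)=\max_{w\in W}\re\ip{w\xi}{\gamma_j}$. For $0<\theta<2\pi$ and $k\in\mathbb N^n$, define the cell $B_k$ and the block $E^{(k)}$ by
\begin{gather*}
B_k=\{\xi\in V_{\mathbb C}\mid 2\pi(k_j-1)<h_j(\xi)-\theta<2\pi k_j\ \text{for all}\ j\},\\
E^{(k)}=\bigoplus_{\xi\in(\Sigma\cap B_k)/W}E_\xi .
\end{gather*}

\begin{theorem}[Expansion]\label{expansion}
The following statements hold for every complex coupling.
\begin{itemize}
\item[i)] The orbits $W\xi\subset\Sigma$, each repeated $m(\xi)$ times, can be listed as $W\xi_\lambda$, $\lambda\in\Lambda$, with $\sup_\lambda|\xi_\lambda-2\pi\lambda|<\infty$.
\item[ii)] The bilinear form $\int_Af_1f_2\,dx$ vanishes on $E_\xi\times E_{-\zeta}$ if $\zeta\notin W\xi$, and it is nondegenerate on $E_\xi\times E_{-\xi}$. For $\xi\in\Sigma$ one has $m(\xi)=1$ if and only if $N(\xi)\neq0$.
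\item[iii)] For all but countably many $\theta$, the cells cover $\Sigma$ and $\sup_k\dim E^{(k)}<\infty$. Moreover, each $f\in L^p(A)$, $1<p<\infty$, has a unique expansion $f=\sum_kf_k$ with $f_k\in E^{(k)}$, in the sense that the sums over the boxes $0\le k_j\le l_j$ converge to $f$ in $L^p(A)$ as $\min_jl_j\to\infty$.
\item[iv)] For $p=2$ this expansion converges unconditionally, and
$C^{-1}\|f\|_2^2\le\sum_k\|f_k\|_2^2\le C\|f\|_2^2$ with $C$ independent of $f$.
\end{itemize}
\end{theorem}

For $J\subset\{1,\dots,n\}$, let $V_J=\operatorname{span}\{\alpha_j\mid j\in J\}$ and $R_J=R\cap V_J$. The coupling restricts to the mirrors of $R_J$ in $V_J$. Objects attached to this parabolic subsystem carry the label $J$. We call $g$ \emph{exceptional} if $N_J(\zeta)=0$ for some $J$ and some $\zeta\in\Sigma_J$. The choice $R_J=R$ is allowed here.

\begin{theorem}[Basis Criterion]\label{criterion}
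For a complex coupling $g$ the following are equivalent.
\begin{itemize}
\item[a)] The coupling is not exceptional.
\item[b)] The functions $\psi_\xi$, $\xi\in\Sigma/W$, form a Riesz basis of $L^2(A)$.
\item[c)] $\inf_{\xi\in\Sigma}|N(\xi)|>0$.
\item[d)] In one fixed order, these functions form a Schauder basis of $L^p(A)$ for all $1<p<\infty$.
\item[e)] In some order, they form a Schauder basis of $L^p(A)$ for some $1<p<\infty$.
\end{itemize}
The coefficient of $\psi_\xi$ in the expansion of $f$ is then $N(\xi)^{-1}\int_Af\psi_{-\xi}\,dx$.
\end{theorem}

\begin{theorem}[Exceptional Couplings]\label{exceptional}
Let $\mathcal X$ be the set of exceptional couplings.
\begin{itemize}
\item[i)] No real coupling lies in $\mathcal X$, and for real couplings the basis is orthogonal.
\item[ii)] The set $\mathcal X$ is closed, and a complex line that is not contained in $\mathcal X$ meets it in a countable set. In particular, $\mathcal X$ has measure zero and connected complement.
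\item[iii)] For problem \eqref{hyper} with any $n\ge2$, there are exceptional couplings such that $g$, $g_+$ and $g_-$ all have positive real part.
\item[iv)] There is a number $g$ with $\re g>0$ that is exceptional for $R=A_n$ for all large $n$. For large $n$ it is therefore exceptional for problem \eqref{hyper}, whatever the values of $g_\pm$.
\end{itemize}
\end{theorem}

The line $g_H=\beta|\nu_H|$ gives an answer to the question of \cite{BKL} for Weyl alcoves, up to a countable set of parameters.

\begin{corollary}[Constant Robin Parameter]
For all $\beta\in\mathbb C$ outside a closed countable set of nonreal numbers, the Laplacian on a Weyl alcove with constant Robin parameter $\beta$ has a Riesz basis of eigenfunctions.
\end{corollary}

\begin{remark}
Both $\Sigma_J$ and $N_J$ factorize over the components of $R_J$. Problem \eqref{hyper} is therefore exceptional exactly when $N$ vanishes at a spectral point for some number $n'\le n$ of particles, either on the interval or on the circle (type $A_{n'-1}$). For $A_1$, in the coordinate $t=\ip{x}{\alpha}$, the function $\cos z(t-\frac12)$ satisfies \eqref{robin} when $g=2z\tan(z/2)$. The integral of its square vanishes at the nonzero roots of $\sin z=-z$, which gives explicit exceptional couplings (cf.\ \cite{TYC}).
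\end{remark}

\begin{remark}
The range of $p$ in Theorem \ref{criterion} is sharp. No normalized Schauder basis of $L^1$ is uniformly bounded \cite{S}, so Lemma \ref{apriori} below excludes $p=1$.
\end{remark}

\section{Method of images}\label{sec3}
Here we attach an integral operator on $A$ to each rapidly decreasing invariant entire function. In Sections \ref{sec3}--\ref{sec5}, the constants $r$, $M$ and $C$ can be chosen uniformly for $g$ in a bounded set.

\subsection{Kernels}
Let $\mathcal T_s=\{\xi\in V_{\mathbb C}\mid|\im\xi|\le s\}$. Let $\mathcal G$ be the algebra of entire functions that decrease faster than any power of $|\xi|$ on every tube $\mathcal T_s$. We write $\check G(\xi)=G(-\xi)$ and $F_t(\xi)=e^{-t\xi^2}$. For $x,y\in V$ off the mirrors, put
\[
S_{x,y}(\xi)=\prod_H\frac{\ip{\xi}{\nu_H}-ig_H}{\ip{\xi}{\nu_H}+ig_H}.
\]
The product runs over the $\ell(x,y)$ mirrors that separate $x$ from $y$, and $\nu_H$ is here the normal coroot pointing to the side of $x$. Call $\eta\in V$ \emph{admissible} if $\ip{\eta}{\nu_H}\ge1+2\max|g|$ for all these mirrors. On $V+i\eta$ each factor then equals
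\[
1-2g_H\int_0^\infty e^{it\ip{\xi}{\nu_H}-tg_H}\,dt,
\]
which is the Fourier transform of a measure of total variation at most $3$. The admissible vectors form a convex set. By Cauchy's theorem, the integral
\[
k_G(x,y)=(2\pi)^{-n}\int_{V+i\eta}G(\xi)S_{x,y}(\xi)e^{i\ip{\xi}{x-y}}\,d\xi\qquad(G\in\mathcal G)
\]
is therefore the same for all admissible $\eta$. It is unchanged when $x$ and $y$ are translated by the same element of $Q^\vee$, and
\begin{equation}\label{sym}
k_G(vx,vy)=k_{G\circ v}(x,y)\quad(v\in W),\qquad k_G(y,x)=k_{\check G}(x,y).
\end{equation}

Take $\eta_0$ on a fixed ray in $V_+$, with $r=|\eta_0|$ large. If $x-y\in v\overline V_+$, then all the $\nu_H$ lie in $vR_+^\vee$, so $v\eta_0$ is admissible. Moreover, $\ip{v\eta_0}{x-y}\ge c_0r|x-y|$ and $\ell(x,y)\le c_1(1+|x-y|)$, with $c_0,c_1>0$ independent of $r$. We fix $r$ so large that
\begin{equation}\label{decay}
3^{\ell(x,y)}e^{-\ip{v\eta_0}{x-y}}\le Ce^{-|x-y|}.
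\end{equation}
Among the functions $G(\cdot+iv\eta_0)$ on $V$, $v\in W$, let $\|G\|_*$ be the largest $L^1$ norm and $\|G\|_{M_p}$ the largest norm as a Fourier multiplier of $L^p(V)$. Then
\begin{equation}\label{kbound}
|k_G(x,y)|\le C\|G\|_*e^{-|x-y|},\qquad\|G\|_{M_2}\le\sup_{\mathcal T_r}|G|.
\end{equation}

For $F\in\mathcal G^W$, let $T_F$ be the integral operator on $A$ with kernel
\begin{equation}\label{images}
K_F(x,y)=\sum_{w\in\widehat W}k_F(wx,y).
\end{equation}
Let $L$ be the Robin Laplacian, that is, the operator in $L^2(A)$ of the form
\[
\int_A|\nabla f|^2+\sum_H\frac{g_H}{|\nu_H|}\int_{H\cap\overline A}|f|^2\qquad(f\in H^1(A)),
\]
where $H$ runs over the walls. By the trace inequality the boundary terms have relative form bound zero. Hence $L$ is $m$-sectorial, and the numerical range of $L+a$ lies in an arbitrarily narrow sector around the positive axis when $a$ is large. By Green's formula, $L$ extends $-\Delta|_{\mathcal D}$.

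\begin{proposition}[Image Operators]\label{calculus}
Let $F\in\mathcal G^W$.
\begin{itemize}
\item[i)] The kernel $K_F$ extends smoothly to $V\times V$. On $A\times A$ one has $|K_F|\le C\|F\|_*$ and $K_F(y,x)=K_{\check F}(x,y)$.
\item[ii)] The norm of $T_F$ on $L^p(A)$ is at most $C\|F\|_{M_p}$.
\item[iii)] $T_F$ maps $L^1(A)$ into $\mathcal D$, and $b(D)T_F=T_{bF}$ for $b\in\mathcal I$.
\item[iv)] $T_{F_t}=e^{-tL}$ for $t>0$, and $T_{F_t}f\to f$ uniformly as $t\to0$ for $f\in C_c(A)$.
\end{itemize}
\end{proposition}

\subsection{Proof of Proposition \ref{calculus}}
i) The factor $S_w=S_{wx,y}$ does not depend on $x,y\in A$. Fix $x_0\in A$, and use for the term $w$ the vector $\eta=v\eta_0$ attached to the pair $(wx_0,x_0)$. The term is then defined for all $x,y\in V$. For $x,y$ in a bounded set, $wx-y$ stays at bounded distance from $wx_0-x_0$. By \eqref{decay}, the term is $O(\|F\|_*e^{-|wx_0|})$ there, and each of its derivatives is $O(e^{-|wx_0|})$. This proves smoothness and the bound. The symmetry follows from \eqref{sym} on replacing $w$ by $w^{-1}$.

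ii) The term $w$ multiplies $1_Af$ by $e^{\ip{\eta}{\cdot}}$, applies the Fourier multiplier $(FS_w)(\cdot+i\eta)$, multiplies by $e^{-\ip{\eta}{\cdot}}$, and restricts to $wA$. By \eqref{decay} its norm is at most $Ce^{-|wx_0|}\|F\|_{M_p}$, which is summable over $w$.

iii) The identity follows by differentiating under the integral. It remains to check \eqref{robin} for $K_F(\cdot,y)$ at a wall $H$, with reflection $s$. Group the terms in pairs $w,ws$, labelled so that $wH$ separates $wsA$ from $A$. Then
\[
S_{ws}=S_w\frac{\kappa-ig_H}{\kappa+ig_H},\qquad\kappa=-\ip{\xi}{\dot w\nu_H},
\]
where $\dot w$ is the linear part of $w$ and $\nu_H$ points into $A$. A vector admissible for $ws$ is also admissible for $w$. On this common contour, and at $x=x_H+t\nu_H$ with $x_H\in H$, the two integrands add up to a $t$-independent multiple of
\[
e^{-i\kappa t}+\frac{\kappa-ig_H}{\kappa+ig_H}e^{i\kappa t}.
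\]
Applying $\partial_t-g_H$ to this function gives zero at $t=0$.

iv) Let the support of $f\in C_c(A)$ have distance $d>0$ from $\partial A$. The term $w=1$ is the free heat kernel, so its contribution tends uniformly to $f$. For $w\ne1$, $x\in A$ and $y\in\operatorname{supp}f$, every separating mirror satisfies $\ip{wx-y}{\nu_H}\ge d|\nu_H|$. Hence $\eta=(wx-y)/2t$ is admissible for all small $t$, and the term is bounded by
\[
3^{\ell(wx,y)}(4\pi t)^{-n/2}e^{-|wx-y|^2/4t}.
\]
As $|wx-y|\ge d$, the sum over $w\neq1$ tends uniformly to zero. By iii), $u(t)=T_{F_t}f$ solves $u'=-Lu$ for $t>0$. Uniqueness for this equation gives $u(t)=e^{-tL}f$. Both operators are bounded on $L^2(A)$, so they coincide.\qed

\section{Generalized eigenfunctions}\label{sec4}
We now show that the spaces $E_\xi$ span all root functions of $L$, and we compute the action of $T_F$ on them.

\subsection{Completeness}
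The first step is a version of the uniqueness of the Bethe wave function, cf.\ \cite{HO,EOS}.

\begin{lemma}\label{unique}
Let $f$ be an exponential polynomial. Suppose that for all $b\in\mathcal I$ the function $b(D)f$ vanishes at the origin and satisfies \eqref{robin} at the walls through the origin. Then $f=0$.
\end{lemma}
\begin{proof}
Otherwise let $f_0\ne0$ be the lowest homogeneous term in the Taylor series of $f$. The lowest term of the condition on $\Delta^kf$ says that $\Delta^kf_0$ has zero normal derivative on each $\alpha_j^\perp$. By induction on $k$, all odd normal derivatives of $f_0$ vanish there. So $f_0$ is $W$-invariant. But $(b(D)f)(0)=b(D)f_0\ne0$ for $b=\overline{f_0}$.
\end{proof}

\begin{proposition}[Completeness]\label{complete}
The space $E_\xi$ is the joint generalized eigenspace in $\mathcal D$ of the operators $b(D)$, $b\in\mathcal I$, for the eigenvalues $b(\xi)$. It has finite dimension, and it is nonzero exactly when $\xi\in\Sigma$. Every nonzero $\mathcal I$-stable subspace of it contains $\psi_\xi$. The sum $\mathcal E=\bigoplus_{\xi\in\Sigma/W}E_\xi$ is dense in $L^p(A)$ for $1\le p<\infty$.
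\end{proposition}
\begin{proof}
Let $\mathfrak m\subset\mathcal I$ be the maximal ideal of $\xi$. Since $b(D)\psi_\xi=b(\xi)\psi_\xi$, each element of $E_\xi$ is killed by a power of $\mathfrak m$. Conversely, suppose that $f\in\mathcal D$ is killed by such a power. As $\mathbb C[V]$ is finite over $\mathcal I$, the function $f$ is an exponential polynomial with wave vectors in $W\xi$. So there is a polynomial $Q$ with $(b(D)f)(0)=(Q(\partial)b)(\xi)$ for all $b\in\mathcal I$. Lemma \ref{unique} gives $f=Q(\partial_\xi)\psi_\xi\in E_\xi$.

For a joint eigenfunction we can take $Q=f(0)$, so it is a multiple of $\psi_\xi$. The space $E_\xi$ lies in a root space of $L$, which has compact resolvent. It is thus finite-dimensional, and each nonzero stable subspace contains a joint eigenfunction. This proves all but the last assertion.

The operator $e^{-tL}$ is invertible on each root space of $L$. By Proposition \ref{calculus} such a space lies in $\mathcal D$. It is stable under $\mathcal I$, and is therefore a sum of spaces $E_\xi$. Now an injective compact operator has a complete system of root vectors if its singular values are $O(k^{-1/n})$ and its numerical range lies in a sector with vertex $0$ and opening less than $\pi/n$ \cite[Ch.~V, Thm.~6.1]{GK}. This applies to $(L+a)^{-1}$ for large $a$, because that operator maps $L^2(A)$ boundedly into $H^1(A)$. So $\mathcal E$ is dense in $L^2(A)$. Finally, $T_{F_t}$ preserves $\mathcal E$ and is bounded from $L^2$ to $L^\infty$. By Proposition \ref{calculus} iv), the uniform closure of $\mathcal E$ contains $C_c(A)$.
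\end{proof}

\subsection{Functional calculus}
For an invariant entire function $F$, define $F(D)$ on $E_\xi$ as $b(D)$, where $b\in\mathcal I$ agrees with $F$ to sufficiently high order on $W\xi$. The map $F\mapsto F(D)$ is multiplicative, and $F(D)-F(\xi)$ is nilpotent on $E_\xi$.

\begin{lemma}\label{FD}
For $F\in\mathcal G^W$ one has $T_F=F(D)$ on $\mathcal E$. For any invariant entire $F$ that is bounded on all tubes,
\begin{equation}\label{mult}
\|F(D)f\|_p\le C\|F\|_{M_p}\|f\|_p\qquad(f\in\mathcal E).
\end{equation}
\end{lemma}
\begin{proof}
Fix $f\in E_\xi$ and $s>\max(r,|\im\xi|)$. Both $T_Ff$ and $F(D)f$ are continuous in $F$ for the supremum norm on $\mathcal T_s$. By Proposition \ref{calculus} they agree for $F=bF_t$ with $b\in\mathcal I$. These functions are dense in $\mathcal G^W$ for that norm. Indeed, $FF_t\to F$ as $t\to0$. Next,
\begin{equation}\label{fourier}
F(\zeta)=\int_V\widetilde F(a)e^{i\ip{\zeta}{a}}\,da,
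\end{equation}
where $\widetilde F$ decreases faster than any exponential. Finally, $F_te^{i\ip{\cdot}{a}}$ is the uniform limit on $\mathcal T_s$ of $F_t$ times the Taylor polynomials of the exponential. Averaging the resulting approximants over $W$ proves the density.

For \eqref{mult}, apply Proposition \ref{calculus} ii) to $FF_t$, use $\|F_t\|_{M_p}\le e^{tr^2}$, and let $t\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{expansion} ii)}
The transpose of $T_{bF_t}$ is $T_{\check bF_t}$. Letting $t\to0$, we find that $b(D)$ and $b(-D)$ are mutual transposes on $\mathcal E$. This gives the vanishing statement. Nondegeneracy follows because $\mathcal E$ is dense. In particular $m(-\xi)=m(\xi)$, and $m(\xi)=1$ implies $N(\xi)\ne0$. If $m(\xi)>1$, then $\mathfrak mE_\xi$ is a nonzero stable subspace, so it contains $\psi_\xi$. It pairs to zero with $\psi_{-\xi}$, whence $N(\xi)=0$.\qed

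\section{Spectral projections}\label{sec5}
In this section the calculus is combined with an interpolation argument to bound projections onto separated parts of the spectrum.

\subsection{A priori estimates}
\begin{lemma}\label{apriori}
One has $\Sigma\subset\mathcal T_r$, and the sum of $m(\xi)$ over any unit ball is at most a constant $M$. For $\xi,\zeta\in\Sigma$ and $1\le p\le\infty$,
\begin{equation}\label{norms}
C^{-1}\le\|\psi_\xi\|_p\le C,\qquad\|\psi_\xi-\psi_\zeta\|_p\le C|\xi-\zeta|.
\end{equation}
\end{lemma}
\begin{proof}
For $\xi\in\Sigma$ and $F\in\mathcal G^W$, Lemma \ref{FD} gives $|F(\xi)|\le C\sup_{\mathcal T_r}|F|$. With $F(\zeta)=e^{-\zeta^2}\sum_we^{i\ip{w\zeta}{a}}$ we get $\sum_we^{i\ip{w\xi}{a}}=O(e^{r|a|})$ for $a\in V$. The function $e^{i\ip{\xi}{a}}$ of $a$ is a finite combination of translates of this sum. Hence $|\im\xi|\le r$.

For $a\in V$, let $\Phi_a(\xi)=\sum_we^{-\ve(w\xi-a)^2}$. If $\xi\in\mathcal T_r$ and $u=\re w\xi-a$, then the term $w$ has modulus between $e^{-\ve|u|^2}$ and $e^{\ve(r^2-|u|^2)}$, and argument at most $2\ve r|u|$ in absolute value. A term with negative real part thus has modulus at most $\exp(\ve r^2-\pi^2/(16\ve r^2))$. So for a small fixed $\ve$,
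\[
\re\Phi_a(\xi)\ge\tfrac12\qquad(\xi\in\mathcal T_r,\ |\re\xi-a|\le1).
\]
The norm $\|\Phi_a\|_*$ is bounded uniformly in $a$, and hence so is the kernel of $T_{\Phi_a}$. Schur's inequality gives
\[
\sum_{\xi\in\Sigma/W}m(\xi)|\Phi_a(\xi)|^2\le\|T_{\Phi_a}\|_{\rm HS}^2\le C,
\]
which yields $M$. Evaluating $T_{\Phi_a}\psi_\xi=\Phi_a(\xi)\psi_\xi$ at $x=0$, with $a=\re\xi$, gives $\frac12\le C\|\psi_\xi\|_1$.

Finally, let $\xi\in\mathcal T_{r+1}$. One of the circles $|t|=1,2,\dots,|R_+|+1$ has distance at least $\frac12$ from the zeros of all the functions $t\mapsto\ip{\xi+t\eta_0}{\alpha^\vee}$. On this circle \eqref{psi} bounds $\psi_{\xi+t\eta_0}(x)$ uniformly for $x\in A$. The maximum principle gives $\|\psi_\xi\|_\infty\le C$. Cauchy's estimate then gives the Lipschitz bound on $\mathcal T_r$.
\end{proof}

\subsection{Interpolation}
\begin{lemma}\label{interp}
Let $Y\subset\mathcal T_s$ have at most $M'$ points in each unit ball. For $\xi\in Y$ and $\delta>0$ there is $G_\xi\in\mathcal G$ with $G_\xi(\xi)=1$ that vanishes at all $\zeta\in Y$ with $|\zeta-\xi|\ge\delta$. On $\mathcal T_s$ it satisfies $|G_\xi(z)|\le C(s,M',\delta)e^{-|z-\xi|^2}$.
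\end{lemma}
\begin{proof}
Let $\rho^2=8s^2+1$ and, with $\zeta$ running over $Y$, put
\[
G_\xi(z)=e^{-(z-\xi)^2}\prod_{\delta\le|\zeta-\xi|\le\rho}\frac{\ip{z-\zeta}{\overline{\xi-\zeta}}}{|\xi-\zeta|^2}
\prod_{|\zeta-\xi|>\rho}\frac{1-e^{-(z-\zeta)^2}}{1-e^{-(\xi-\zeta)^2}}\;\cdot\,e^{-(z-\xi)^2}.
\]
Since $|e^{-u^2}|=e^{-|u|^2+2|\im u|^2}$, the sum $\sum_\zeta|e^{-(z-\zeta)^2}|$ is uniformly bounded on each tube. Also $|e^{-(\xi-\zeta)^2}|\le e^{-1}$ in the second product, which is therefore entire and uniformly bounded on each tube. The first product is a polynomial in $z-\xi$ with bounded degree and bounded coefficients. One of the two Gaussian factors absorbs it, and the other gives the stated decay.
\end{proof}

For a $W$-invariant set $X\subset\Sigma$, let $\Pi_X$ be the projection of $\mathcal E$ onto $\bigoplus_{\xi\in X/W}E_\xi$ along the other summands.

\begin{proposition}[Riesz Decomposition]\label{riesz}
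Let $\Sigma$ be partitioned into finite $W$-invariant sets $X_k$ at mutual distance at least $\delta>0$. Then the $\Pi_{X_k}$ extend to $L^2(A)$, each $f\in L^2(A)$ is the unconditional sum of the $\Pi_{X_k}f$, and $\sum_k\|\Pi_{X_k}f\|_2^2$ is comparable with $\|f\|_2^2$.
\end{proposition}
\begin{proof}
Let $X$ be a finite union of sets $X_k$. Apply Lemma \ref{interp} to $Y=\Sigma$, and let $F$ be the $W$-average of $1-\prod_{\xi\in X}(1-G_\xi)$. Then $F=1$ on $X$ and $F=0$ on $\Sigma\setminus X$. On $\mathcal T_r$ the product is at most $\exp\sum_{\xi\in\Sigma}|G_\xi|$ in modulus, so $F$ is bounded there independently of $X$. Fix a polynomial $Q$ such that $Q$ vanishes to order $M$ at $0$, and $Q-1$ does so at $1$. Then $(Q\circ F)(D)=\Pi_X$. By \eqref{mult} the $\Pi_X$ are uniformly bounded in $L^2$.

Hence the involutions $\sum_k\pm\Pi_{X_k}$ of $\mathcal E$ are uniformly bounded. Averaging over the signs gives the equivalence of norms, and the density of $\mathcal E$ completes the proof.
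\end{proof}

\section{The spectrum at infinity}\label{sec6}
Far out along a face of the chamber, the spectrum turns out to be a periodic repetition of the spectrum of a parabolic subsystem. We first state this fact and draw its consequences.

\subsection{Limit spectra}
Write $z=z'+z''$ for the decomposition along $V_J\oplus V_J^\perp$. A sequence $\mu_l\in2\pi\Lambda$ \emph{escapes along} $J$ if $\ip{\mu_l}{\alpha_j^\vee}$ is zero for $j\in J$ and tends to infinity for $j\notin J$. For $J=\emptyset$ we set $\Sigma_J=\{0\}$ and $m_J=N_J=1$.

\begin{proposition}[Limit Spectrum]\label{limit}
Fix $g$ and $J$. For each $\zeta\in\Sigma_J$ there is a coset $L_\zeta\subset V_J^\perp$ of the lattice $2\pi P\cap V_J^\perp$ such that the following holds. Put $m_J^\infty(z)=m_J(z')$ if $z'\in\Sigma_J$ and $z''\in L_{z'}$, and $m_J^\infty(z)=0$ otherwise. Let $g_l\to g$, let $\mu_l$ escape along $J$, and let $z\in V_{\mathbb C}$. If $\ve$ is small enough, then for all large $l$ the orbits in $\Sigma(g_l)$ that meet the ball $|\xi-\mu_l-z|<\ve$ have total multiplicity $m_J^\infty(z)$.
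\end{proposition}

For $R_J=R$ we have $\mu_l=0$, and the proposition says that the spectrum depends continuously on $g$, multiplicities included.

Consider any points $\xi_l\in\Sigma(g_l)$ with $g_l\to g$. Move $\re\xi_l$ into $\overline V_+$, and pass to a subsequence along which each coordinate $\re\ip{\xi_l}{\alpha_j^\vee}$ is either bounded or tends to infinity. Since the imaginary parts are bounded, a further subsequence of the original points has the form
\begin{equation}\label{subseq}
\xi_l=w(\mu_l+z_l),\qquad w\in W,\quad \mu_l\ \text{escaping along some}\ J,\quad z_l\to z.
\end{equation}
The proposition shows that $m_J^\infty(z)\ge1$.

\begin{corollary}[Separation]\label{separation}
The coupling is not exceptional if and only if $m=1$ on $\Sigma$ and the distances between distinct orbits in $\Sigma$ have a positive lower bound.
\end{corollary}
\begin{proof}
By Theorem \ref{expansion} ii), $g$ is exceptional exactly when $m_J^\infty(z)\ge2$ for some $J$ and $z$. In that case there are arbitrarily small balls that contain a multiple point or meet two orbits. Conversely, a multiple point makes $g$ exceptional. If there are pairs of points from distinct orbits whose distances tend to zero, then \eqref{subseq} produces $J$ and $z$ with $m_J^\infty(z)\ge2$.
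\end{proof}

\begin{corollary}[Gaps]\label{gaps}
The closure $Z$ of the set $\{\ip{\xi}{\gamma_j}\mid\xi\in\Sigma,\ 1\le j\le n\}+2\pi\mathbb Z$ is countable. For all but countably many $\theta$ there are $\delta>0$ and a ball $U$ around $g$ such that
\begin{equation}\label{gap}
\operatorname{dist}\bigl(\re\ip{\xi}{\gamma_j},\theta+2\pi\mathbb Z\bigr)\ge\delta\qquad(\tilde g\in U,\ \xi\in\Sigma(\tilde g),\ 1\le j\le n).
\end{equation}
The dimension of each block $E^{(k)}$ is then constant on $U$.
\end{corollary}
\begin{proof}
In \eqref{subseq} one has $\ip{w\mu_l}{\gamma_j}\in2\pi\mathbb Z$. So modulo $2\pi$, every limit of numbers $\ip{\xi_l}{\gamma_j}$ has the form $\ip{wz}{\gamma_j}$ with $m_J^\infty(z)\geq1$ for some $J$. There are countably many such values, and \eqref{gap} holds whenever $\theta$ avoids their real parts modulo $2\pi$. The last assertion follows from the continuity of the spectrum, since $B_k\cap\mathcal T_r$ is bounded and no spectral point lies on $\partial B_k$.
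\end{proof}

\subsection{Proof of Proposition \ref{limit}}
\emph{Step 1: a trace formula.} Consider the measure
\[
\tau_g=\sum_{\xi\in\Sigma}m(\xi)|W_\xi|\delta_\xi,
\]
where $W_\xi$ is the stabilizer of $\xi$. Let $G\in\mathcal G$ and $F=\sum_{v\in W}G\circ v$. Since $K_F$ is smooth on $V\times V$, the operator $T_F$ is of trace class, with trace $\int_AK_F(x,x)dx$. Its Riesz projection at a nonzero eigenvalue has finite rank, and it maps the dense space $\mathcal E$ onto the sum of those $E_\xi$ for which $F(\xi)$ is that eigenvalue. Lidskii's theorem and \eqref{sym} therefore give
\begin{equation}\label{trace}
\int G\,d\tau_g=\operatorname{tr}T_F=\sum_{w\in\widehat W}\int_{WA}k_G(wx,x)\,dx.
\end{equation}
Here $WA$ is a fundamental domain for $Q^\vee$.

\emph{Step 2: the limit.} Take $G(z)=e^{-z^2+i\ip{z}{a}}$ with $a\in V$, and factorize it as $G'(z')G''(z'')$. Let
\[
\widehat G(y)=(2\pi)^{|J|-n}\int_{V_J^\perp}G''(u)e^{i\ip{u}{y}}du\qquad(y\in V_J^\perp).
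\]
Apply \eqref{trace} to the coupling $g_l$ and the function $G_l=G(\cdot-\mu_l)$. For $\alpha\notin R_J$ we have $|\ip{\mu_l}{\alpha^\vee}|\to\infty$, so the corresponding factors of $S_{x,y}(z+\mu_l)$ tend to $1$. The other factors do not involve $\mu_l$. By dominated convergence,
\[
e^{-i\ip{\mu_l}{x-y}}k_{G_l}(x,y)\longrightarrow k^J_{G'}(x',y')\widehat G(x''-y''),
\]
with the uniform bound \eqref{kbound}.

Next, $e^{i\ip{\mu_l}{wx-x}}=e^{i\ip{\dot w^{-1}\mu_l-\mu_l}{x}}$. This equals $1$ for $w\in\Gamma:=W_J\ltimes Q^\vee$. For any other $w$ there is $\alpha\in R_+\setminus R_J$ with $\dot w\alpha\notin R_+$, and then $\ip{\mu_l-\dot w^{-1}\mu_l}{\alpha}\ge\ip{\mu_l}{\alpha}\to\infty$. By the Riemann--Lebesgue lemma these terms disappear. Thus
\begin{equation}\label{limtrace}
\lim_l\int G_l\,d\tau_{g_l}=\int_{V/Q^\vee}\sum_{w\in\Gamma}k^J_{G'}((wx)',x')\,\widehat G((wx-x)'')\,dx,
\end{equation}
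the integrand being $Q^\vee$-periodic.

\emph{Step 3: identification.} An element $w\in\Gamma$ acts by $(x',x'')\mapsto(w'x',x''+w'')$. Here $w'$ preserves the mirrors of $R_J$ and their couplings, and $w''$ lies in the lattice $Q''$ obtained by projecting $Q^\vee$ onto $V_J^\perp$. The kernel of $w\mapsto w''$ is the affine Weyl group $\widehat W_J$, which acts simply transitively on the alcoves in $V_J$. So $\Gamma=\widehat W_J\rtimes\Omega$, where $\Omega=\{\omega\in\Gamma\mid\omega'A_J=A_J\}$ is isomorphic to $Q''$.

If $Y$ is a fundamental domain for $Q''$, then $W_JA_J\times Y$ is one for $Q^\vee$. Put $F'=\sum_{v\in W_J}G'\circ v$. Since $\widehat W_J$ is normal in $\Gamma$, the symmetry \eqref{sym} turns \eqref{limtrace} into
\begin{equation}\label{omega}
\operatorname{Vol}(Y)\sum_{\omega\in\Omega}\widehat G(\omega'')\int_{A_J}K^J_{F'}(\omega'x,x)\,dx.
\end{equation}
The operator $f\mapsto f\circ\omega'$ has finite order, preserves $\mathcal D_J$, and commutes with $\mathcal I_J$. By Proposition \ref{complete}, each of its eigenspaces in $E^J_\zeta$ contains $\psi^J_\zeta$. It therefore acts on $E^J_\zeta$ as a scalar. This scalar is a unitary character of $\Omega$, say $e^{-i\ip{u_\zeta}{\omega''}}$ with $u_\zeta\in V_J^\perp$. As in Step 1, the integral in \eqref{omega} equals
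\[
\sum_{\zeta\in\Sigma_J/W_J}m_J(\zeta)F'(\zeta)e^{-i\ip{u_\zeta}{\omega''}}.
\]
Put $L_\zeta=u_\zeta+(2\pi P\cap V_J^\perp)$. Poisson summation over $Q''$ now gives
\begin{equation}\label{conv}
\lim_l\int G_l\,d\tau_{g_l}=\int G\,d\tau_\infty,\qquad\tau_\infty=\sum_zm_J^\infty(z)|(W_J)_z|\delta_z.
\end{equation}

\emph{Step 4: convergence of measures.} The translates of $\tau_{g_l}$ by $-\mu_l$ have integer weights, lie in a fixed tube, and have uniformly bounded mass on unit balls. Any subsequential vague limit $\tau$ has the same properties, and so has $\tau_\infty$. By \eqref{conv}, the difference $\tau-\tau_\infty$ annihilates $e^{-z^2+i\ip{z}{a}}$ for all $a\in V$. By the representation \eqref{fourier} it annihilates $e^{-z^2}\mathcal G$. Lemma \ref{interp} then shows that $\tau=\tau_\infty$. So the translates converge vaguely to $\tau_\infty$.

Finally, let $\ve$ be small and $l$ large. If $\xi$ lies in the $\ve$-ball around $\mu_l+z$, then $w\xi$ lies in it exactly when $w\in(W_J)_z$. Each orbit meeting the ball thus gives it the mass $m(\xi)|(W_J)_z|$, and the proposition follows.\qed

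\section{Basis properties}\label{sec7}
We now prove Theorems \ref{expansion} and \ref{criterion}. Throughout, $\theta$ is chosen as in Corollary \ref{gaps}.

\subsection{Proof of Theorem \ref{expansion} i) and iv)}
By \eqref{gap} the cells cover $\Sigma$, and the sets $\Sigma\cap B_k$ have mutual distances bounded below. If $\re\xi\in\overline V_+$, then $h_j(\xi)=\re\ip{\xi}{\gamma_j}$. So the points of $B_k\cap\mathcal T_r$ with dominant real part form a set of uniformly bounded diameter. Lemma \ref{apriori} now bounds $\dim E^{(k)}$, and Proposition \ref{riesz} gives iv).

For two couplings in a ball $U$ as in Corollary \ref{gaps}, we can match the spectra cell by cell. This is a bijection between the orbits, counted with multiplicity, that moves them by a bounded distance. Finitely many such balls, each with its own $\theta$, cover the segment from $0$ to $g$. At $g=0$ the functions $\psi_{2\pi\lambda}$, $\lambda\in\Lambda$, are the symmetrized Fourier basis of $L^2(A)$. By ii), the spectrum is then $2\pi P$, with $m=1$. This proves i).\qed

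\subsection{Proof of Theorem \ref{expansion} iii)}
Let $\Pi_{j,l}$ be the projection $\Pi_X$ for $X=\{\xi\in\Sigma\mid h_j(\xi)<\theta+2\pi l\}$. The projection onto a box of blocks is a product of $n$ such operators. As $\mathcal E$ is dense, convergence and uniqueness of the expansion follow from the next bound.

\begin{proposition}[Partial Sums]\label{Lp}
For $1<p<\infty$ one has $\sup_{j,l}\|\Pi_{j,l}\|_{L^p\to L^p}<\infty$.
\end{proposition}
\begin{proof}
The case $p=2$ is contained in iv), so let $p\ne2$. Fix $j$.

We first construct approximate projections. Let $e(s)=\int_0^se^{-u^2}du$. For real $x,y$ with $|y|\le\frac14$, the number
\[
\re e(x+iy)=e^{y^2}\int_0^xe^{-u^2}\cos(2uy)\,du
\]
has the sign of $x$. Indeed, the cosine is nonnegative for $|u|\le\pi$, and the part of the integral beyond $\pi$ is smaller than the part over $[0,1]$. Also $e(x+iy)\to\pm\sqrt\pi/2$ as $x\to\pm\infty$, uniformly in these $y$. The set $Z-\theta$ is closed and countable, lies in a horizontal strip, and misses the imaginary axis. So for small $a>0$ the closure $K_0$ of $e(a(Z-\theta))$ is a countable compact set that misses the imaginary axis.

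By Runge's theorem there is a polynomial $Q_0$ as close as we wish to $1$ on the left part of $K_0$ and to $0$ on its right part. Put $\phi(s)=Q_0(e(as))$ and
\[
\Phi_l(\xi)=\prod_{w\in W}\phi\bigl(\ip{w\xi}{\gamma_j}-\theta-2\pi l\bigr),\qquad T_l=\Phi_l(D).
\]
The values of all $\Phi_l$ on $\Sigma$ lie in one countable compact set $K$, namely the set of products of $|W|$ elements of $Q_0(K_0)$. We choose $Q_0$ so that $K$ lies within $\frac14$ of $\{0,1\}$, and so that $\Phi_l(\xi)$ is near $1$ exactly when $h_j(\xi)<\theta+2\pi l$. On $\mathcal E$ we then have
\begin{equation}\label{contour}
\Pi_{j,l}=\frac1{2\pi i}\oint_{|z-1|=1/2}(z-T_l)^{-1}dz.
\end{equation}
The function $\phi$ is bounded on horizontal strips and has bounded variation on horizontal lines. Each factor of $\Phi_l(\cdot+iv\eta_0)$ is thus a constant plus a superposition of indicator functions of half-spaces, with total mass independent of $l$. The theorem of M.~Riesz and \eqref{mult} give
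\begin{equation}\label{Tq}
\sup_l\|T_l\|_{L^q\to L^q}<\infty\qquad(1<q<\infty).
\end{equation}

It remains to bound the resolvents in \eqref{contour}. Write $\frac1p=\frac\sigma2+\frac{1-\sigma}q$ with $0<\sigma<1$ and $1<q<\infty$. Let $\ve>0$. A countable compact set has capacity zero. By the Fekete--Szeg\H{o} theorem \cite[Sec.~5.5]{R2}, there is a monic polynomial $Q$, of some degree $d\ge1$, with zeros in $K$ and $\max_K|Q|\le\ve^d$. By \eqref{Tq}, $\|Q(T_l)\|_{L^q\to L^q}\le C_q^d$, where $C_q$ does not depend on $\ve$ or $l$.

On each block $E^{(k)}\subset L^2(A)$, the operator $Q(T_l)$ has norm at most $C_2^d$ and spectral radius at most $\ve^d$. Write it in an orthonormal basis as a diagonal plus a strictly triangular matrix, and expand its $s$th power. Words with at least $\dim E^{(k)}$ strictly triangular factors vanish, and these dimensions are bounded. So the power has norm at most $C_\ve(2\ve)^{ds}$, uniformly in $k$, $l$ and $s$. By Theorem \ref{expansion} iv), a bound of the same form holds on $L^2(A)$. For sufficiently small $\ve$, the Riesz--Thorin theorem yields
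\[
\|Q(T_l)^s\|_{L^p\to L^p}\le C'_\ve\bigl((2\ve)^\sigma C_q^{1-\sigma}\bigr)^{ds}\le C'_\ve8^{-ds}.
\]
On the circle in \eqref{contour} we have $|Q(z)|\ge4^{-d}$. Hence, with the polynomial $Q_z(t)=(Q(z)-Q(t))/(z-t)$, the series
\[
(z-T_l)^{-1}=Q_z(T_l)\sum_{s\ge0}Q(z)^{-s-1}Q(T_l)^s
\]
is bounded on $L^p(A)$ uniformly in $z$ and $l$.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}
If $N(\xi)=0$ for some $\xi\in\Sigma$, then $\psi_{-\xi}$ pairs to zero with all Bethe eigenfunctions. So b) and e) each force $N\neq0$ on $\Sigma$. By biorthogonality the coefficient functionals are then $\psi_{-\xi}/N(\xi)$.

a)$\Rightarrow$b). By Corollary \ref{separation}, Proposition \ref{riesz} applies to the partition into single orbits, and the $E_\xi$ are lines. Now use \eqref{norms}.

b)$\Rightarrow$c). The coefficient functionals of a Riesz basis are uniformly bounded. Use \eqref{norms} again.

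c)$\Rightarrow$d). All $E_\xi$ are lines, and by \eqref{norms} the projections onto them are uniformly bounded in $L^p$. Order the cells first by $\max_jk_j$ and then lexicographically, and order the orbits within a cell arbitrarily. An initial segment of cells is a Boolean combination of boundedly many sets $\{k_j\le l\}$, and a cell contains boundedly many orbits. By Proposition \ref{Lp} the partial sum operators are uniformly bounded. As $\mathcal E$ is dense, d) follows.

d)$\Rightarrow$e) is trivial.

e)$\Rightarrow$a). We have $m=1$ on $\Sigma$. In a Schauder basis whose norms are bounded below, the distances between distinct elements are bounded below. By the Lipschitz estimate \eqref{norms}, so are the distances between distinct orbits. Corollary \ref{separation} gives a).\qed

\section{Exceptional couplings}\label{sec8}
This last section contains the proof of Theorem \ref{exceptional}.

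\subsection{Real and generic couplings}
i) Let $g$ be real and $\xi\in\Sigma$. Then $\overline{\psi_\xi}=\psi_{-\bar\xi}$ satisfies \eqref{robin}, and its pairing with $\psi_\xi$ is positive. Theorem \ref{expansion} ii) forces $\bar\xi\in W\xi$, so $\overline{\psi_\xi}=\psi_{-\xi}$. Thus $N(\xi)>0$, and biorthogonality becomes orthogonality. The same argument applies to every $R_J$.

ii) Let $\mathcal X_J$ be the set of couplings for which $\Sigma_J$ has a multiple point, so that $\mathcal X=\bigcup_J\mathcal X_J$. Suppose that $g_l\in\mathcal X_J$ and $g_l\to g$. Apply \eqref{subseq} and Proposition \ref{limit}, for the root system $R_J$, to a sequence of multiple points. This gives $g\in\mathcal X_{J'}$ for some $J'\subset J$. So $\mathcal X$ is closed.

Now take a complex line not contained in $\mathcal X$. We show that it meets each $\mathcal X_J$ in a countable set, and after renaming we may assume $R_J=R$. Around any point of the line, choose a disc $U$ in the line and a value $\theta$ for which \eqref{gap} holds. The set
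\[
\{(g,\xi)\in U\times B_k\mid\xi\in\Sigma(g),\ N(\xi)=0\}
\]
is defined by holomorphic equations. Its projection to $U$ is proper, by \eqref{gap} and Lemma \ref{apriori}. By Remmert's proper mapping theorem the image is analytic, hence discrete or all of $U$. Taking the union over $k$, we see that $U$ is either contained in $\mathcal X_J$ or meets it in a countable set. The line is connected and not contained in $\mathcal X_J$, so the second alternative holds everywhere.

Using the lines through $0$, we conclude that $\mathcal X$ has measure zero. Using the line through two nonexceptional points, we conclude that the complement is connected.

\subsection{Two particles on an interval}
For iii) and iv) we use the following consequence of Proposition \ref{limit}: if two distinct orbits of $\Sigma(g_l)$ converge to the same orbit as $g_l\to g$, then $g$ is exceptional.

It suffices to prove iii) for $n=2$, since $C_2$ is parabolic in $C_n$. Put $g_\pm=\frac s2\pm i(4\pi^2-\frac{s^2}4)^{1/2}$, so that $g_++g_-=s$ and $g_+g_-=4\pi^2$. For small $g,s$ and for $\xi=(u,v)$ near $(2\pi,4\pi)$, the equations \eqref{BAE} reduce to
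\begin{equation}\label{two}
(u^2-4\pi^2)\tan\Bigl(\frac u2-\arctan\frac g{u+v}-\arctan\frac g{u-v}\Bigr)=su
\end{equation}
and the same equation with $u$ and $v$ interchanged. By the implicit function theorem, the latter determines $v$ as a holomorphic function of $(u,g,s)$.

For $g=0$, equation \eqref{two} reads $(u-2\pi)^2(1+O(u-2\pi))=s$. So for small $g,s$ it has two roots $u_1,u_2$ near $2\pi$, and $(u_1-u_2)^2$ is holomorphic in $(g,s)$. For $s=0$ the roots are $2\pi$ and $2\pi-\frac{2g}{3\pi}+O(g^2)$. Hence
\[
(u_1-u_2)^2=4s+\frac{4g^2}{9\pi^2}+O(|s|^2+|sg|+|g|^3).
\]
The roots therefore merge along a curve $s=-g^2/(9\pi^2)+O(g^3)$ and are distinct off it. The couplings on this curve are exceptional, and they satisfy
\[
g_\pm=\pm2\pi i-\frac{g^2}{18\pi^2}+O(g^3).
\]
For $g=te^{i\pi/3}$ with small $t>0$, all three real parts are positive. This proves iii).

\subsection{Many particles on a circle}
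For iv) it suffices to treat $R=A_{2l+1}$ for one large $l$, as this system is parabolic in $A_n$ and $C_n$ for all $n\ge2l+2$. Put $\sigma(t)=(t+ig)/(t-ig)$. In type $A$, the equations \eqref{BAE} are quotients of the Lieb--Liniger equations $e^{i\xi_j}=\prod_{k\ne j}\sigma(\xi_j-\xi_k)$. We seek solutions with the $2l+2$ distinct coordinates $\pm u,\pm d_1,\dots,\pm d_l$. Since $\sigma(-t)=\sigma(t)^{-1}$ and $\sigma(0)=-1$, we need
\begin{align}
e^{id_j}&=-\sigma(d_j-u)\sigma(d_j+u)\prod_{k=1}^l\sigma(d_j-d_k)\sigma(d_j+d_k),\label{eqd}\\
e^{iu}&=\sigma(2u)\prod_{k=1}^l\sigma(u-d_k)\sigma(u+d_k).\label{equ}
\end{align}
We work in the region where $|g-il^2|$, $|u-l^2/2|$ and $|d_j-3l^2|$ are at most $\ve l^2$, with $\ve$ small and fixed. At its center $\sigma(l^2t)=(t-1)/(t+1)$. All factors except $\sigma(2u)$ have $t$ near $0$, $\pm\frac52$, $\frac72$ or $6$. Near each of these values we fix a branch of $\log\sigma$. It is bounded, with derivatives $O(l^{-2})$.

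The right side of \eqref{eqd} is thus $e^{i\Phi(d_j;d,u,g)}$ for a function $\Phi=O(l)$ that does not depend on $j$ and has Lipschitz constant $O(1/l)$ in the maximum norm. By the contraction principle, the system
\[
d_j=2\pi\bigl(\lfloor3l^2/2\pi\rfloor+j\bigr)+\Phi(d_j;d,u,g)\qquad(1\le j\le l)
\]
has a solution $d_j=3l^2+O(l)$ that is holomorphic in $(u,g)$. The system itself shows that $d_j\ne d_k$ for $j\ne k$.

In the variable $z=2u+ig$, equation \eqref{equ} becomes
\[
ze^{-iz/2}=e^{g/2-\Psi(z,g)},\qquad\Psi=\sum_{k=1}^l\log\bigl(\sigma(u-d_k)\sigma(u+d_k)\bigr)-\log(2u-ig),
\]
with principal logarithms. We have $\Psi=O(l)$ in our region, so its first derivatives are $O(1/l)$ in the region of half the size. For $z=O(l)$ and $g=il^2+O(l)$, each product $\sigma(u-d_k)\sigma(u+d_k)$ tends to $\frac73\cdot\frac59$, so that $\Psi=l\log\frac{35}{27}+o(l)$. A second contraction gives a solution of
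\[
g_l=4\pi i\lfloor l^2/4\pi\rfloor+2\Psi(0,g_l),\qquad\text{with}\quad\re g_l=2l\log\tfrac{35}{27}+o(l).
\]
With $g=g_l+h$, our equation reads $f_l(z,h)=0$, where
\[
f_l(z,h)\longrightarrow f(z,h)=ze^{-iz/2}-e^{h/2}
\]
locally uniformly on $\mathbb C^2$. At $z=-2i$, $e^{h/2}=-2i/e$ we have $f=\partial_zf=0$ and $\partial_z^2f\,\partial_hf\ne0$. This nondegenerate solution persists for large $l$. So two distinct roots $z$ merge at a coupling $g=g_l+O(1)$. They give distinct orbits, because $\pm u$ are the coordinates of least modulus. This coupling is exceptional and has positive real part, which completes the proof of Theorem \ref{exceptional}.\qed

\begin{remark}
The function $N$ can be computed on the regular part of the spectrum. Let $R$ be irreducible, and restrict to couplings that agree on parallel mirrors. For positive couplings, Gaudin's formula
\[
N(\xi)=\frac{\operatorname{Vol}(A)}{|W|}\,c(\xi)c(-\xi)\det\Bigl(1+\sum_{\alpha\in R_+}\frac{2g_\alpha\,\alpha\otimes\alpha^\vee}{g_\alpha^2+\ip{\xi}{\alpha^\vee}^2}\Bigr)
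\]
holds on $\Sigma$ by \cite[Thm.~2.2 and Cor.~2.5]{DE2}. The determinant is affine in each rank-one term, so the right side is a polynomial divided by $\prod_{\alpha\in R_+}\ip{\xi}{\alpha^\vee}^2$. With this denominator cleared, the formula holds on $\Sigma$ for all complex couplings of this kind.

Indeed, let $U$ be a ball as in Corollary \ref{gaps} that is disjoint from $\mathcal X$. On $U$ all orbits are continuous maps to $V_{\mathbb C}/W\cong\mathbb C^n$ with analytic graphs, so they are holomorphic. The identity therefore propagates from the positive couplings through the complement of $\mathcal X$, which is connected and dense by Theorem \ref{exceptional} ii). It extends to $\mathcal X$ by the continuity of the spectrum.
\end{remark}

\end{document}
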